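\documentclass[prl,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\JS}{{\rm JS}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cE}{{\cal E}}
\begin{document}
\title{Decoherence of every state of a quantum chaotic map at arbitrarily weak noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a quantized Anosov map, linear or not, has no state that is
protected against decoherence, however weak the environmental diffusion $D$.
For $D\lesssim\hbar^2$, the R\'enyi entropy of every initially pure state is of
order $\min[Dt/\hbar^2,\ln(1/\hbar)]$ at all times beyond a multiple of
$\ln(1/\hbar)$. The longest dephasing time is of order
$\ln(1/\hbar)+\hbar^2/D$. The relative entropy to equilibrium, with any
reference system included, decays at a rate at least of order
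$D/[\hbar^2\ln(1/\hbar)]$, and the Cat Map shows this rate to be optimal.
\end{abstract}
\maketitle

The loss of interference to an environment limits quantum computation and
control, and underlies the emergence of classical behavior. Regular systems
resist it through long-lived pointer states~\cite{zhp}, whereas chaotic systems
are expected to decohere rapidly~\cite{zp}. Pattanayak and Brumer~\cite{pb}
argued that, semiclassically and to first order in the diffusion constant $D$,
chaos makes the decoherence rate grow exponentially, with little dependence on
the initial state, so that the dephasing time is logarithmic in $1/D$. They also
found that decoherence becomes slow for $\sqrt D$ below $\hbar$. Numerical studies
of weak noise show golden-rule decay~\cite{numerics}, and suggest that scarred
states are unusually robust~\cite{scars}. Rigorous work on nonlinear dynamics has
proceeded by comparison with the classical evolution. Fannjiang, Nonnenmacher and
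Wo{\l}owski~\cite{fnw} proved logarithmic relaxation of Anosov maps for
$\sqrt D>\hbar^{1/E}$, with a map-dependent $E>1$. General correspondence theorems
hold for $D\gg\hbar^{4/3}$~\cite{corr}, a threshold that cannot be
lowered~\cite{threshold}. Weaker noise is understood for linear
maps~\cite{fnw}, which reduce to affine random walks~\cite{cdg,dm}, while
general theorems on entropy decay~\cite{general} involve dimension-dependent
constants that remain to be estimated.

Here we obtain decoherence laws for nonlinear Anosov maps that hold for all
initial states, to all orders in $D$, at arbitrarily long times, and with no
lower limit on $D$. The results are Eq.~(\ref{purity}) for the purity,
Eq.~(\ref{entropy}) for the von Neumann entropy, and Eq.~(\ref{tR}) for the
dephasing time. We first analyze an auxiliary noise that removes long-range
coherence exactly. We then reach arbitrarily weak physical noise by continuing
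$D$ into the complex plane, and by an entropy comparison.

Consider the phase space ${\mathbb R}^{2d}/{\mathbb Z}^{2d}$, with
$h=2\pi\hbar=1/N$ and a Hilbert space of dimension $N^d$. The Weyl operator $W_k$
quantizes $e^{2\pi ik\cdot x}$, and $\Op(a)=\sum_k\hat a(k)W_k$. Each $W_k$ is also
a phase-space translation $T_y$ by the ``chord'' $y=Jk/N$, where $J$ is the
symplectic matrix, so that $T_y\Op(a)T_y^\dagger=\Op(a(\cdot-y))$. The $N^{2d}$
operators $T_y$ are orthonormal for the normalized trace $\tau=N^{-d}\Tr$. We write
$|y|$ for the distance to the origin on the torus, and $X_m$ for
$e^{2\pi ix_m}$ and its quantization. Let $\kappa$ be a $C^\infty$ symplectic Anosov
map, $U$ its quantization~\cite{quant}, and $\cU A=UAU^\dagger$. The state evolves
as $\rho_{t+1}=\Phi_\gamma\rho_t$, with
\begin{equation}
\Phi_\gamma=e^{\gamma\cL}\,\cU,\qquad
\cL A=\sum_{j=1}^r\big(W_{k_j}AW_{k_j}^\dagger+W_{k_j}^\dagger AW_{k_j}-2A\big),
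\qquad \gamma=D/h^2 .
\label{model}
\end{equation}
If the fixed integer vectors $k_j$ are the $2d$ unit vectors, $\gamma\cL$ is the
lattice form of the coupling $D\nabla^2$ of Ref.~\cite{pb}. The $d$ position
vectors give $D\nabla_p^2$. We require only that the coupling {\em separates
orbits}: if $k_j\cdot\kappa^t(x)=k_j\cdot\kappa^t(x')$ mod $1$ for all $j$ and all
$t\in{\mathbb Z}$, then $x=x'$. This always holds for $\nabla^2$. It holds for
position coupling in kicked maps $p'=p+F(q)$, $q'=q+p'$, such as the perturbed Cat
Maps, since two successive positions fix the momentum.

Throughout, $0<D\le h$, i.e., $0<\gamma\le N$, and $\bar\gamma=\min(\gamma,1)$.
Positive constants $c,C$, and the lower limit on $N$, never depend on $D$, $t$ or
the state. A quantity is {\em negligible} if it is $O(N^{-s})$ for every $s$. A
{\em symbol} is a function with each derivative bounded uniformly in $N$. We use
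the standard calculus and Egorov theorem~\cite{quant}: $\|\Op(a)\|\le
C\|a\|_{C^{2d+1}}$, $\tau(\Op(a))=\int a+O(N^{-1}\|a\|_{C^{2d+1}})$, and
\begin{equation}
\Op(a)\Op(b)=\Op(ab+N^{-1}a_1),\qquad
U^{\pm1}\Op(a)U^{\mp1}=\Op(a\circ\kappa^{\mp1}+N^{-1}a_2).
\label{calculus}
\end{equation}
Here $a_1,a_2$ are symbols, and each of their derivatives is controlled by finitely
many derivatives of $a,b$. They are negligible away from
${\rm supp}\,a\cap{\rm supp}\,b$ and $\kappa^{\pm1}({\rm supp}\,a)$, respectively.

We monitor decoherence by the R\'enyi entropy $S_2=-\ln\Tr\rho^2$, which is $-S$
in the notation of Ref.~\cite{pb}. Let $\|A\|_2^2=\Tr A^\dagger A$. Norms of
superoperators are those induced by $\|\cdot\|_2$. Since $\cL T_y=-v(y)T_y$ with
$v(y)=4\sum_j\sin^2(\pi k_j\cdot y)\le4r$, we have
\begin{equation}
S_2(\rho_0)\le S_2(\rho_t)\le S_2(\rho_0)+8r\gamma t .
\label{upper}
\end{equation}
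Some states decohere much more slowly at first. Measure phase-space structure by
$K(\rho)=\max_m\|[X_m,\rho]\|_2$, the analogue of $h\chi$ in Ref.~\cite{pb}. Then
$\|[W_k,\rho]\|_2\le|k|_1K(\rho)$, so Fourier expansion of $U^\dagger X_mU$ gives
$K(\cU\rho)\le\Lambda_1K(\rho)$ for a constant $\Lambda_1$. The noise is a mixture
of translations and cannot increase $K$. Acting on $\rho$, it lowers the purity by
at most $-2\gamma\Tr\rho\cL\rho=2\gamma\sum_j\|[W_{k_j},\rho]\|_2^2$. A coherent
state has $K^2\le C/N$, and hence
\begin{equation}
1-\Tr\rho_t^2\le C\,\frac{\gamma}{N}\sum_{s=1}^t\Lambda_1^{2s}.
\label{coherent}
\end{equation}

Consider first a nonchaotic example, the quarter-period of a harmonic
oscillator. Here $U$ is the Fourier transform, which permutes the $X_m^{\pm1}$, so
that $\Lambda_1=1$. Coherent states then remain nearly pure for a time of order
$N/\gamma$, a factor $N$ longer than the golden-rule time $1/\gamma$. We shall
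show that under chaotic dynamics no such states exist.

For chaotic systems we begin with the auxiliary noise. Given a probability $\mu$
on ${\mathbb Z}^r$, put $W^n=W_{\sum_jn_jk_j}$ and
$\cN_\mu A=\sum_n\mu(n)W^nAW^{n\dagger}$. This channel multiplies $T_y$ by
$\hat\mu(k_1\cdot y,\dots,k_r\cdot y)$, where
$\hat\mu(\theta)=\sum_n\mu(n)e^{2\pi in\cdot\theta}$. In particular
$e^{\gamma\cL}=\cN_{p_\gamma}$, where $p_\gamma$ is the law at time $\gamma$ of a
walk with unit jump rate in each of the $2r$ directions. Call $\mu$
{\em $\delta$-limited} if it is even, if $\hat\mu$ is supported in the cube
$|\theta_j|<\delta$ (mod $1$), and if $\sum_n\mu(n)|n|^s\le C_sN^{s/2}$ for all
$s$. Convolution with $p_\gamma$, $\gamma\le N$, preserves this property, with new
constants $C_s$ independent of $\gamma$. Let $\cE A=\tau(A)\mathbb I$, and write
$\Phi\preceq\Phi'$ when $\Phi'-\Phi$ is completely positive. We claim that {\em
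there are $\delta,C_0>0$ such that, with $\ell=\lceil C_0\ln N\rceil$, every
$\delta$-limited $\mu$ satisfies}
\begin{equation}
\tfrac34\,\cE\preceq\Psi^\ell\preceq\tfrac54\,\cE,\qquad \Psi=\cN_\mu\cU .
\label{erase}
\end{equation}
The constants $C_s$ affect only how large $N$ must be. The proof has three steps
and two small fixed parameters, $\eta$ and $\beta$. It adapts to chords the escape
of high frequencies that is used in the theory of classical
resonances~\cite{escape}.

First, we show that chords move classically, even when they are far shorter than
$\sqrt\hbar$. Take a smooth partition of unity $\sum_i\phi_i=1$, with $\phi_i$
supported within $\eta$ of a point $x^{(i)}$, and let $P_iA=\Op(\phi_i)A$. Put
$\xi=|y|+|y'|$. Call a transition $y\to y'$ {\em allowed} in cell $i$ if
$\xi<N^{-1+\beta/2}$, or if
\begin{equation}
|y'-\kappa(z)+\kappa(z-y)|\le\eta\xi\quad\text{for some $z$ with }
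|z-x^{(i)}|\le2\eta .
\label{allowed}
\end{equation}
All other matrix elements of $\cU P_i$ are uniformly negligible. To see this,
write $\tau(T_{y'}^\dagger\,\cU P_iT_y)=\tau(\Op(a)V)$, with
$\Op(a)=U\Op(\phi_i)U^\dagger$, $V=BT_{y'}^\dagger$ and $B=UT_yU^\dagger$. If
$U^\dagger X_mU=\Op(f)$, then $BX_mB^\dagger-X_m=U\Op(f(\cdot-y)-f)U^\dagger$, and
$f(\cdot-y)-f$ is $|y|$ times a symbol. Since also
$T_{y'}^\dagger X_mT_{y'}=e^{2\pi iy'_m}X_m$, Eq.~(\ref{calculus}) gives
$VX_mV^\dagger-X_m=\xi\,\Op(b_m)$, with symbols
\begin{equation}
b_m(x)=\xi^{-1}\big[X_m\big(\kappa(\kappa^{-1}x-y)+y'\big)-X_m(x)\big]+O(1/N)
\end{equation}
that are bounded uniformly in $y,y'$. For a transition that is not allowed,
$\sum_m|b_m|^2\ge c\eta^2$ on a fixed neighborhood of
$\kappa({\rm supp}\,\phi_i)$. Cut $a$ off to this neighborhood, at negligible
cost, and set $g_m=a\bar b_m/\sum_n|b_n|^2$. Then
$\Op(a)=\sum_m\Op(g_m)\Op(b_m)+N^{-1}\Op(a_1)$, and by cyclicity of the trace
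\begin{equation}
\xi\,\tau\big(\Op(g_m)\Op(b_m)V\big)=\tau\big([X_m,\Op(g_m)]V\big).
\end{equation}
The commutator is $N^{-1}$ times a quantized symbol. Up to a negligible error,
therefore, $\tau(\Op(a)V)=(N\xi)^{-1}\tau(\Op(a')V)$, where the symbol $a'$ is again
negligible away from $\kappa({\rm supp}\,\phi_i)$. As $N\xi\ge N^{\beta/2}$,
iteration proves the assertion.

Second, we eliminate all but the shortest chords. Let $\Pi$ multiply $T_y$ by
$\zeta(N^{1-\beta}y)$, where $\zeta$ is smooth, lies in $[0,1]$, equals $1$ for
$|y|\le1$ and vanishes for $|y|\ge2$. Choose a continuous norm adapted to the
Anosov splitting, so that $d\kappa$ expands unstable vectors, and $d\kappa^{-1}$
stable vectors, by at least $\Lambda>1$. Put
$\ell_1=\lceil3\ln N/\ln\Lambda\rceil$. Consider a product of factors $\Psi$, with
$\Pi$ or $1-\Pi$ inserted in some of the gaps. We show that {\em the product is
negligible if one insertion $1-\Pi$ has $\ell_1$ factors $\Psi$ on each side}.

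Any further factors are contractions and may be dropped. Expand $1=\sum_iP_i$
before each $\Psi$. The number of resulting words, and any product of the norms of
their factors, are bounded by a power of $N$. It thus suffices to treat one word,
whose cells have centers $x_t$. Each of $\cN_\mu$, $\Pi\cN_\mu$ and
$(1-\Pi)\cN_\mu$ has the form $\sum_yw(y)T_y(\cdot)T_y^\dagger$, with $|w|\le1$ and
$w(y)$ negligible for $|y|\ge\eta$. This follows from the moment bounds and the
smoothness of $\zeta$. For $|y|<\eta$, the operator $\Op(\phi_j)T_yU\Op(\phi_i)$ is
negligible unless $|x^{(j)}-\kappa(x^{(i)})|\le C\eta$. We may therefore assume that
$|x_{t+1}-\kappa(x_t)|\le C\eta$, i.e., that $x_t$ is a $C\eta$-pseudo-orbit. By the
first step we may also keep only allowed transitions. What remains is a sum over
sequences $y_t$, $|t|\le\ell_1$, such that $y_t\to y_{t+1}$ is allowed at $x_t$,
$|k_j\cdot y_t|<\delta$ (mod $1$) for $t>-\ell_1$, and $|y_0|\ge N^{-1+\beta}$.

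There is no such sequence. Indeed, $x_t-y_t$ is also a $C\eta$-pseudo-orbit. Given
$\delta'>0$, and taking $\delta,\eta$ small enough, we must have $|y_t|\le\delta'$
except within a bounded number of steps of the two ends. Otherwise compactness
would produce two distinct true orbits that the coupling does not separate. For
these $t$, as long as $|y_t|$ or $|y_{t+1}|$ is at least $N^{-1+\beta/2}$,
Eq.~(\ref{allowed}) shows that the two are comparable and that
\begin{equation}
y_{t+1}=d\kappa(x_t)\,y_t+O\big((\eta+\delta')|y_t|\big).
\end{equation}
Take $\delta'$ and $\eta$ small. Suppose that the unstable component of $y_0$ at
$x_0$ is at least as large as the stable one. By continuity of the splitting it
remains so, and it grows by at least $\Lambda^{1/2}$ at each step. Thus $|y_t|$
never falls to $N^{-1+\beta/2}$, and it exceeds $\delta'$ within
$2\ln N/\ln\Lambda+O(1)$ steps, a contradiction. If the stable component is the
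larger, the same argument applies backwards in time.

Third, the shortest chords decay by classical mixing. An operator in the range of
$\Pi$ is $\Op(a)$ for a trigonometric polynomial $a$ of degree at most $2N^\beta$.
Hence $\|a\|_{C^s}\le CN^{(s+d)\beta}\|a\|_{L^2}$ and
$\|a\|_{L^2}^2=\tau(\Op(a)^\dagger\Op(a))$. For some fixed $s$ and every smooth $a$,
Eq.~(\ref{calculus}) and the first moment of $\mu$ give
$\Psi\Op(a)=\Op(a\circ\kappa^{-1})+O(N^{-1/2}\|a\|_{C^s})$. Also
$\|a\circ\kappa^{-1}\|_{C^s}\le\Lambda_2\|a\|_{C^s}$ for some $\Lambda_2\ge2$.
Summing the errors over $\ell_0=\lfloor\ln N/(4\ln\Lambda_2)\rfloor$ steps, we get
\begin{equation}
\tau\big(\Op(b)^\dagger\Psi^{\ell_0}\Op(a)\big)=\int\bar b\;a\circ\kappa^{-\ell_0}
+O\big(N^{-1/4}\|a\|_{C^s}\|b\|_{C^s}\big).
\end{equation}
Smooth volume-preserving Anosov maps mix exponentially~\cite{bowen}, meaning that
the integral is $\int\bar b\int a+O(e^{-c\ell_0}\|a\|_{C^1}\|b\|_{C^1})$. So
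$\|\Pi(\Psi^{\ell_0}-\cE)\Pi\|\le CN^{2(s+d)\beta-c}$, with $c$ independent of
$\beta$, $\eta$ and $\mu$. We fix $\beta$ so small that this is at most $N^{-2\beta}$.
Since $\Psi\cE=\cE\Psi=\Pi\cE=\cE\Pi=\cE$,
\begin{equation}
\Psi^{2\ell_1+\ell_0}-\cE=\Psi^{\ell_1}\Pi(\Psi^{\ell_0}-\cE)\Pi\Psi^{\ell_1}
+\Psi^{\ell_1}(1-\Pi)\Psi^{\ell_0+\ell_1}
+\Psi^{\ell_1}\Pi\Psi^{\ell_0}(1-\Pi)\Psi^{\ell_1}.
\end{equation}
The last two terms are negligible by the second step, so the sum has norm at most
$N^{-\beta}$. Taking a fixed power gives $\|\Psi^\ell-\cE\|\le N^{-2d-1}$ for a
suitable $C_0$. The Choi matrix of $\Psi^\ell-\cE$ then has norm at most
$N^{-d-1}$, while that of $\cE$ is $N^{-d}$ times the identity. This proves
Eq.~(\ref{erase}).

We now return to the physical noise, which is not $\delta$-limited. When it is
strong, however, it has a band-limited majorant~\cite{vaaler} of nearly unit mass.
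Fix an $N$-independent $\delta$-limited $\nu$ with $\nu(0)>0$, for instance the
normalized square of the Fourier coefficients of a narrow, even, nonnegative bump.
Let $\zeta_1(\theta)$ be smooth, even, equal to $1$ near $0$, and supported in the
cube $|\theta_j|<\delta$. Define $f$ by $\hat f=(1-\zeta_1)\hat p_G$. Since
$\hat p_G=\exp(-4G\sum_j\sin^2\pi\theta_j)$, the function $\hat f$ tends to zero with
all its derivatives as $G\to\infty$. So does $\alpha=\sum_n|f(n)|/\nu(0)$. Now
\begin{equation}
p_G\le p_G-f+|f|*\nu/\nu(0)\equiv(1+\alpha)\mu_G ,
\end{equation}
and $\mu_G$ is a $\delta$-limited probability. For $G\le z\le N$ it follows that
$p_z\le(1+\alpha)\mu_G*p_{z-G}$, whence
$\Phi_z^\ell\preceq\frac54(1+\alpha)^\ell\cE$ by Eq.~(\ref{erase}). Given
$0<\epsilon<1$, fix $G\ge1$ with $\alpha C_0\le\epsilon d/2$. Then every state
satisfies
\begin{equation}
S_2(\Phi_z^\ell\rho)\ge S_*\equiv(1-\epsilon)\,d\ln N,\qquad G\le z\le N .
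\label{strong}
\end{equation}

To pass to weak noise, let the noise strength be complex~\cite{interp} and put
$u(z)=\ln(\|\Phi_z^\ell\rho\|_2^2/\|\rho\|_2^2)$. The vector $\Phi_z^\ell\rho$ is
entire in $z$, so $u$ is subharmonic. Since $\cL$ is self-adjoint and nonpositive,
$u\le0$ for ${\rm Re}\,z\ge0$. Suppose that $u\le-\Sigma<0$ on the real segment
$[G,2G]$, and compare $u$ with
\begin{equation}
g(z)=\int_1^2\ln\left|\frac{z+x}{z-x}\right|dx .
\end{equation}
This function is continuous in the closed right half-plane and harmonic off
$[1,2]$. It vanishes on the imaginary axis and at infinity. On $[1,2]$ it is at most
$\ln\frac72+1+\ln2<3$. The maximum principle therefore gives
$u(Gz)+\Sigma g(z)/3\le0$. For $0<z\le1$ we have $g(z)\ge2z\ln2\ge z$. Thus {\em if
every noise strength in $[G,2G]$ raises $S_2$ by at least $\Sigma$ in a given time,
then any $\gamma\le G$ raises it by at least $\Sigma\gamma/(3G)$ in the same time}.
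This principle holds for any unitary dynamics.

Apply it with $\Sigma=S_*-S_2(\rho)$ when this is positive, and use
Eq.~(\ref{strong}) directly when $\gamma\ge G$. In all cases
$S_*-S_2(\rho_{t+\ell})\le(1-\bar\gamma/3G)\,[S_*-S_2(\rho_t)]$. Iteration gives our
first result: {\em for each $0<\epsilon<1$ there is $c_\epsilon>0$ such that, for
large $N$, all $0<D\le h$, all $t$ and every initial state,}
\begin{equation}
S_2(\rho_t)\ge(1-\epsilon)\,d\ln N\,
\Big[1-e^{-c_\epsilon\bar\gamma\lfloor t/\ell\rfloor}\Big].
\label{purity}
\end{equation}
For a pure initial state, $D\le h^2$ and $t\ge\ell$, this matches
Eq.~(\ref{upper}):
\begin{equation}
c\,\min(Dt/h^2,\ln N)\le S_2(\rho_t)\le C\min(Dt/h^2,\ln N).
\label{twosided}
\end{equation}
Stationary and scarred states are included. Up to constants, none of them
outlasts any other state once $t\ge\ell$.

A second question is how fast the system forgets its correlations with the
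outside. Let $\rho$ now be a state of the system and an arbitrary
finite-dimensional reference, on which all channels act trivially. Write $S_1$ for
the von Neumann entropy, $S(\cdot\|\cdot)$ for the relative entropy, and
$\Delta(\rho)=S(\rho\|\cE\rho)=S_1(\cE\rho)-S_1(\rho)$. For a unital channel $\Phi$,
the operator Jensen inequality $\ln\Phi^\dagger\sigma\ge\Phi^\dagger\ln\sigma$ gives
\begin{equation}
S(\rho\|\Phi^\dagger\sigma)\le S_1(\Phi\rho)-S_1(\rho)+S(\Phi\rho\|\sigma).
\label{gjll}
\end{equation}
This is the entropy difference lemma of Gao, Junge, LaRacuente and Li~\cite{gjll},
who used it to derive entropy decay from bounds like Eq.~(\ref{erase}). Here we use
it to compare the weakly noisy evolution with a backward evolution under stronger
noise. Let $H_\mu(\rho)=S_1(\cN_\mu\rho)-S_1(\rho)$ and
$\Sigma_t=S_1(\rho_t)-S_1(\rho_{t-1})$. Take $\Psi=\cN_\nu^2\Phi_\gamma$, whose kernel
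$\nu*\nu*p_\gamma$ is $\delta$-limited. Two applications of Eq.~(\ref{gjll}),
followed by data processing, give
$S(\rho_{t-1}\|\Psi^\dagger\sigma)\le\Sigma_t+H_\nu(\rho_t)+S(\rho_t\|\sigma)$. Hence
\begin{equation}
S\big(\rho_0\,\|\,(\Psi^\dagger)^\ell\rho_\ell\big)
\le\sum_{t=1}^\ell\big[\Sigma_t+H_\nu(\rho_t)\big].
\label{chain}
\end{equation}

To estimate both sides we use
$Q_A(X)=\int_0^\infty\Tr[X(A+s)^{-1}X(A+s)^{-1}]\,ds$. This form decreases with $A$
and is homogeneous of degree $-1$ in $A$, so $A\le wB$ implies $Q_B\le wQ_A$. On a
segment $\sigma_u=u\rho+(1-u)\sigma$, the second derivative of $-S_1(\sigma_u)$ is
$q(u)=Q_{\sigma_u}(\rho-\sigma)$. Taylor's formula then gives
\begin{equation}
S(\rho\|\sigma_w)=\int_w^1(1-u)q(u)\,du,\qquad
\JS(\rho,\sigma)=\frac12\int_0^1\min(u,1-u)\,q(u)\,du,
\label{taylor}
\end{equation}
where $\JS=S_1(\sigma_{1/2})-[S_1(\rho)+S_1(\sigma)]/2$ is the Jensen-Shannon
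divergence. From $2\min(u,1-u)\sigma_{1/2}\le\sigma_u\le2\sigma_{1/2}$ we get
$(1-u)q(u)\le q(\frac12)/(2u)$ and $\JS\ge q(\frac12)/16$. Therefore
\begin{equation}
S\big(\rho\,\|\,w\rho+(1-w)\sigma\big)\le8\ln(1/w)\,\JS(\rho,\sigma).
\label{skew}
\end{equation}

Consider the right side of Eq.~(\ref{chain}). Put $\rho^{(n)}=W^n\rho W^{n\dagger}$,
so that $H_\mu(\rho)=\sum_n\mu(n)S(\rho^{(n)}\|\cN_\mu\rho)$. Let
${\cal J}=\max_j\JS(\rho,W_{k_j}\rho W_{k_j}^\dagger)$. The square root of $\JS$ is a
metric on density matrices~\cite{metric}, and it is unitarily invariant, so
$\JS(\rho^{(n)},\rho^{(n')})\le|n-n'|_1^2{\cal J}$. For each $n$, the state
$\cN_\nu\rho$ is the mixture over $n'\ne n$ of
$\nu(n)\rho^{(n)}+[1-\nu(n)]\rho^{(n')}$, with weights $\nu(n')/[1-\nu(n)]$.
Convexity, Eq.~(\ref{skew}) and the rapid decay of $\nu$ give
\begin{equation}
H_\nu(\rho)\le8{\cal J}\sum_{n\ne n'}\frac{\nu(n)\nu(n')\ln[1/\nu(n)]}{1-\nu(n)}\,
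|n-n'|_1^2\le C{\cal J}.
\end{equation}
On the other hand, for $\gamma\le1$ the law $p_\gamma$ has mass at least
$\gamma e^{-2r}$ at the origin and at each unit vector. Since $H_\mu$ is nonnegative
and concave in $\mu$, and $H_{p_\gamma}$ increases with $\gamma$, we have
$H_{p_\gamma}(\rho)\ge2e^{-2r}\bar\gamma{\cal J}$ for all $\gamma$. Finally
$\cN_{p_\gamma}$ commutes with conjugation by $W^n$, so data processing gives
$H_{p_\gamma}(\rho_t)\le H_{p_\gamma}(\cU\rho_{t-1})=\Sigma_t$. Thus
$H_\nu(\rho_t)\le C\Sigma_t/\bar\gamma$, and the right side of Eq.~(\ref{chain}) is at
most $(C/\bar\gamma)[\Delta(\rho_0)-\Delta(\rho_\ell)]$.

On the left side we argue in the spirit of Ref.~\cite{gjll}. Put $\sigma=\cE\rho_0$
and work on its support. By Eq.~(\ref{erase}),
$(\Psi^\dagger)^\ell\Phi_\gamma^\ell=\frac34\cE+\frac14\Xi$, where $\Xi\preceq2\cE$ is a
channel that fixes $\sigma$. So $\omega=\Xi\rho_0$ obeys $\omega\le2\sigma$ and
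$S(\omega\|\sigma)\le\Delta(\rho_0)$. Equation~(\ref{taylor}) then gives
$Q_\sigma(\omega-\sigma)\le4\Delta(\rho_0)$. Let
$\omega'=(\Psi^\dagger)^\ell\rho_\ell=\sigma+(\omega-\sigma)/4$. The Gibbs variational
principle and Lieb's inequality
$\Tr\,e^{2\ln\omega'-\ln\sigma}\le Q_\sigma(\omega')$~\cite{lieb} yield
\begin{equation}
\Delta(\rho_0)-S(\rho_0\|\omega')=\Tr\rho_0(\ln\omega'-\ln\sigma)
\le S(\rho_0\|\omega')+\ln Q_\sigma(\omega').
\end{equation}
Since $Q_\sigma(\omega')=1+Q_\sigma(\omega'-\sigma)\le1+\Delta(\rho_0)/4$, the left side
of Eq.~(\ref{chain}) is at least $\frac38\Delta(\rho_0)$. Hence
$\Delta(\rho_\ell)\le(1-c\bar\gamma)\Delta(\rho_0)$, which gives our second result:
{\em for large $N$, all $0<D\le h$, all $t$, and every state of the system and any
reference,}
\begin{equation}
\Delta(\rho_t)\le e^{-c\bar\gamma\lfloor t/\ell\rfloor}\,\Delta(\rho_0).
\label{entropy}
\end{equation}
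Let $t_{\rm mix}$ be the first time at which $\Phi_\gamma^t$ is within $1/2$ of $\cE$
in diamond norm. Pinsker's inequality and $\Delta\le2d\ln N$ give
\begin{equation}
t_{\rm mix}\le C\,\bar\gamma^{-1}\ln N\,\ln\ln N .
\label{mix}
\end{equation}

The Cat Map shows that, for $D\le h^2$, neither Eq.~(\ref{entropy}) nor
Eq.~(\ref{mix}) can be improved in general. We use the second-moment method
of Ref.~\cite{cdg}. Take
$M=\left(\begin{smallmatrix}2&1\\3&2\end{smallmatrix}\right)$, with eigenvalues
$e^{\pm\lambda}$, for which $\cU T_y=T_{My}$ up to a phase~\cite{cat}. For the
integers $N=\sinh(m\lambda)/\sinh\lambda$ we have $M^m-M^{-m}=N(M-M^{-1})$, so
$M^{2m}=1$ mod $N$. After $t=2mn$ steps the evolution is $\cU^t$ preceded by
conjugation with a random $W_k$, $k\in({\mathbb Z}/N)^2$, where
\begin{equation}
\langle e^{2\pi ik\cdot y}\rangle=e^{-n\gamma\Gamma(y)},\qquad
\Gamma(y)=\sum_{s\ {\rm mod}\ 2m}v(M^sy).
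\end{equation}
Acting on half of a maximally entangled state shows that the diamond distance from
$\cE$ is at least the $\ell^1$ distance between the law of $k$ and the uniform law.
The chords $y_s=M^s(1/N,0)$ obey $|y_s|\le Ce^{-\lambda(m-|s|)}$ for $|s|\le m$, so
$\Gamma(y_s)=\Gamma_0\le C_1$ for a constant $C_1$. Put $b=\lfloor m/2\rfloor$. From
$v(y-y')\ge v(y)+v(y')-C|y||y'|$ we get, for $1\le s,s'\le b$,
\begin{equation}
\Gamma(y_s-y_{s'})\ge2\Gamma_0-C(1+|s-s'|)e^{-\lambda|s-s'|}.
\end{equation}
Let $F=\sum_{s=1}^be^{2\pi ik\cdot y_s}$ and $n=\lfloor\ln b/(8C_1\gamma)\rfloor$. Then
$\langle F\rangle\ge b^{7/8}$. Separating the pairs with $|s-s'|\le\sqrt b$ gives
$\langle|F|^2\rangle\le3b^{3/2}+[1+o(1)]\langle F\rangle^2$. Under the uniform law the
mean of $|F|^2$ is only $b$, because these $y_s$ are distinct. By Chebyshev's
inequality the $\ell^1$ distance tends to $2$ as $m\to\infty$. Thus
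$t_{\rm mix}\ge c\gamma^{-1}\ln N\ln\ln N$ for these $N$, which also excludes any
rate of larger order in Eq.~(\ref{entropy}).

We turn finally to the dephasing time $t_R$ of Ref.~\cite{pb}, the first time at
which an initially pure state reaches $S_2\ge R$, for a fixed $R>0$.
Equation~(\ref{purity}) with $\epsilon=1/2$ gives $t_R\le C(\ln N+1/\gamma)$ for every
state. Equation~(\ref{upper}) gives $t_R\ge R/(8r\gamma)$ for every state, and
Eq.~(\ref{coherent}) gives $t_R\ge c\ln(N/\gamma)-C$ for coherent states. Hence
{\em for any fixed $\epsilon>0$, large $N$ and all $0<D\le h^{1+\epsilon}$,}
\begin{equation}
c\left[\ln\frac1h+\frac{h^2}{D}\right]\le\max_{\text{pure states}}t_R
\le C\left[\ln\frac1h+\frac{h^2}{D}\right],
\label{tR}
\end{equation}
with constants depending on $R$ and $\epsilon$. The logarithmic dephasing time
predicted in Ref.~\cite{pb} is therefore an upper bound for every state, down to
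$D\sim\hbar^2/\ln(1/\hbar)$. Below that value, and hence at sufficiently low
temperature if $D$ vanishes with temperature, all pure states have $t_R$ of order
$\hbar^2/D$.

In summary, uniform hyperbolicity forces every quantum state to decohere, under any
coupling of the form (\ref{model}) that separates orbits and at any noise strength
$D\le h$. For $D\le h^2$ the growth of the R\'enyi entropy is determined up to
constants for all pure states, and the approach to equilibrium obeys a bound that
the Cat Map attains. The argument is confined to Anosov maps of the torus. It does
not fix the constants, and in particular does not test the coefficient
$1/(2\lambda_2)$ that Ref.~\cite{pb} gives for the logarithm.

\begin{thebibliography}{99}
\bibitem{zhp} W. H. Zurek, S. Habib and J. P. Paz, Phys. Rev. Lett. {\bf 70}, 1187 (1993).
\bibitem{zp} W. H. Zurek and J. P. Paz, Phys. Rev. Lett. {\bf 72}, 2508 (1994).
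\bibitem{pb} A. K. Pattanayak and P. Brumer, Phys. Rev. Lett. {\bf 79}, 4131 (1997).
\bibitem{numerics} P. Bianucci, J. P. Paz and M. Saraceno, Phys. Rev. E {\bf 65},
046226 (2002); B. Casabone, I. Garc\'ia-Mata and D. A. Wisniacki, arXiv:0908.2134.
\bibitem{scars} L. A. Raviola, A. M. F. Rivas and G. G. Carlo, arXiv:1108.3319.
\bibitem{fnw} A. Fannjiang, S. Nonnenmacher and L. Wo{\l}owski, Ann. Henri
Poincar\'e {\bf 7}, 161 (2006). For nonlinear maps with $\sqrt D\ll\hbar$ this
work bounds the relaxation time from below.
\bibitem{corr} F. Hern\'andez, D. Ranard and C. J. Riedel, arXiv:2307.05326; see
also J. Galkowski and M. Zworski, arXiv:2403.09345.
\bibitem{threshold} F. Hern\'andez, D. Ranard and C. J. Riedel, arXiv:2512.17623.
\bibitem{cdg} F. R. K. Chung, P. Diaconis and R. L. Graham, Ann. Probab. {\bf 15},
1148 (1987).
\bibitem{dm} B. Dubail and L. Massouli\'e, arXiv:2106.10079. Their
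$O(\ln N\ln\ln N)$ bound for hyperbolic affine walks is the counterpart of
Eq.~(\ref{mix}) for linear maps at fixed $\gamma$.
\bibitem{general} N. LaRacuente, Quantum {\bf 10}, 2010 (2026); L. Gao and J. Guo,
arXiv:2609.24953.
\bibitem{quant} As in Ref.~\cite{fnw}, $U$ is a product of a quantized linear map,
a translation and the propagator of a smooth time-dependent Hamiltonian. Only
Eq.~(\ref{calculus}) is used. For the calculus see A. Bouzouina and S. De Bi\`evre,
Commun. Math. Phys. {\bf 178}, 83 (1996), and M. Zworski, {\em Semiclassical
Analysis} (AMS, Providence, 2012). A negligible operator is the quantization of a
negligible trigonometric polynomial, and is absorbed in $a_1$ or $a_2$.
\bibitem{escape} V. Baladi and M. Tsujii, Ann. Inst. Fourier {\bf 57}, 127 (2007);
F. Faure, N. Roy and J. Sj\"ostrand, Open Math. J. {\bf 1}, 35 (2008).
\bibitem{bowen} R. Bowen, {\em Equilibrium States and the Ergodic Theory of Anosov
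Diffeomorphisms}, Lecture Notes in Math. 470 (Springer, Berlin, 1975).
\bibitem{vaaler} The device is due to Beurling and Selberg; see J. D. Vaaler, Bull.
Amer. Math. Soc. {\bf 12}, 183 (1985).
\bibitem{interp} The estimate is a case of the two-constants theorem of potential
theory. Complex interpolation in time is used for reversible chains by P. Diaconis
and L. Saloff-Coste, Ann. Appl. Probab. {\bf 6}, 695 (1996). Here the time and the
unitary dynamics stay fixed.
\bibitem{gjll} L. Gao, M. Junge, N. LaRacuente and H. Li, arXiv:2209.11684, Sec.~2.
\bibitem{metric} D. Virosztek, Adv. Math. {\bf 380}, 107595 (2021); S. Sra, Linear
Algebra Appl. {\bf 616}, 125 (2021).
\bibitem{lieb} E. H. Lieb, Adv. Math. {\bf 11}, 267 (1973).
\bibitem{cat} J. H. Hannay and M. V. Berry, Physica D {\bf 1}, 267 (1980). The
short periods used here are those of F. Bonechi and S. De Bi\`evre, Commun. Math.
Phys. {\bf 211}, 659 (2000).
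\end{thebibliography}
\end{document}
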